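\documentclass[10pt,a4paper]{amsart}
\usepackage{amssymb}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\Zp}{{\mathbb Z}^\wedge_p}
\renewcommand{\ker}{\operatorname{Ker}\nolimits}
\newcommand{\im}{\operatorname{Im}\nolimits}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\title{Noetherian cohomology from complete cochains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
How much homotopy theory does it take to pass from a Noetherian $p$-adic
cohomology algebra to Noetherian cohomology with twisted coefficients?
Andersen, Castellana, Franjou, Jeanneret, and Scherer made this passage for
spaces whose fundamental group is a finite $p$-group. We obtain their theorem
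from the long exact coefficient sequence and one convergent series of cochains.
The same series proves their bounded torsion criterion for Noetherianity, with
no condition on the fundamental group.
\end{abstract}

\maketitle

\section*{Introduction}

For a finite group $G$ and a commutative Noetherian ring $R$, Evens proved in
\cite{Evens} that $H^*(G;M)$ is a Noetherian $H^*(G;R)$-module for every
finitely generated $RG$-module $M$. Dwyer and Wilkerson \cite{DW} established
the analogue for $p$-compact groups when $M=R=\F_p$. In order to reach $p$-adic
and twisted coefficients, Andersen, Castellana, Franjou, Jeanneret, and Scherer
proved in \cite{ACFJS} two general results about spaces. This note gives
elementary proofs of both, under weaker hypotheses.

\par\medskip
\noindent{\bf Theorem~\ref{thm:trivial}.}
\emph{For any connected space $Y$, the algebra $H^*(Y;\Zp)$ is Noetherian
exactly when its torsion is bounded and $H^*(Y;\F_p)$ is Noetherian.}

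\par\medskip
\noindent{\bf Theorem~\ref{thm:main}.}
\emph{Let $Y$ be a connected space for which $H^*(Y;\Zp)$ is Noetherian, and
let $M$ be a finitely generated $\Zp$-module with a linear action of $\pi_1Y$.
Suppose that $\pi_1Y$ is a finite $p$-group, or merely that it acts on $M/pM$
through one. Then $H^*(Y;M)$ is a Noetherian $H^*(Y;\Zp)$-module.}

\par\medskip
The first statement is \cite[Theorem~2.4]{ACFJS} when $\pi_1Y$ is finite. The
second, when $\pi_1Y$ is a finite $p$-group, is the main theorem of that paper,
\cite[Theorem~3.6]{ACFJS}. Our proof of it consists of
Section~\ref{sec:degree} and three paragraphs of Section~\ref{sec:twisted}. It
does not use Theorem~\ref{thm:trivial}.

In both theorems the difficulty is to show that classes which generate the
cohomology modulo $p$ really generate it. The original proof, the only one we
know of, does this by successive approximation in cohomology, so it must first
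show that each $H^n(Y;M)$ is $p$-adically Hausdorff. This comes from
\cite[Proposition~1.3]{ACFJS}, which relies on Bousfield--Kan completion, a
finiteness theorem of Aguad\'e, Broto, and Notbohm \cite{ABN} for simply
connected $p$-complete spaces, the Evens--Venkov theorem, and the Serre
spectral sequences of the universal cover with mod $p$, $p$-adic, and twisted
coefficients. We approximate cochains instead. A group of cochains is a product
of copies of $M$, hence complete and Hausdorff from the outset, and none of
these tools is needed. We also handle all $M$ at once, by mapping to a single
finite quotient, where \cite{ACFJS} treats in turn vector spaces, finite
modules, lattices, and their extensions.

The approximation of cochains is borrowed from Tate, who used it for the
continuous cohomology of groups \cite[Proposition~2.1]{Tate}. It is an
elementary form of the Nakayama lemma for derived complete complexes; compare
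Porta, Shaul, and Yekutieli \cite[Section~2]{PSY}. As in \cite{ACFJS}, finite
coefficients are dealt with by the induction of Minh and Symonds
\cite[Lemma~1]{MS}. The last section recalls how the two theorems apply to
$p$-compact groups and $p$-local finite groups.

\section{The cohomology in a single degree}
\label{sec:degree}

Throughout, $p$ is a prime, $Y$ is a path connected space, cohomology is
singular, and $A=H^*(Y;\Zp)$. A \emph{coefficient module} is a finitely
generated $\Zp$-module $M$ with a linear action of $\pi_1Y$, viewed as a local
system. An $n$-cochain assigns to each singular $n$-simplex an element of the
stalk at its first vertex. As a $\Zp$-module, $C^n(Y;M)$ is therefore a product
of copies of $M$.

We let $A$ act on $H^*(Y;M)$ by cup product on the right, so that connecting
homomorphisms are $A$-linear. The long exact sequence associated with
$0\to M'\to M\to M''\to 0$ is then an exact triangle of $A$-modules
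\begin{equation}
\label{triangle}
H^*(Y;M')\longrightarrow H^*(Y;M)\longrightarrow H^*(Y;M'')
\longrightarrow H^{*+1}(Y;M').
\end{equation}
If two of the three modules are Noetherian, so is the remaining one, since it
sits between them in an exact sequence.

Completeness enters through the following version of Nakayama's lemma, in which
$H^n(Y;M)$ is not assumed to be finitely generated or Hausdorff.

\begin{lemma}
\label{lem:series}
Let $M$ be a coefficient module and $L$ a finitely generated $\Zp$-submodule of
$H^n(Y;M)$. If $H^n(Y;M)=L+pH^n(Y;M)$, then $H^n(Y;M)=L$.
\end{lemma}

\begin{proof}
Fix cocycles $z_1,\dots,z_r$ whose classes generate $L$, and let $c_0$ be any
$n$-cocycle. The hypothesis gives, successively for $k=0,1,\dots$, scalars
$\lambda_{i,k}\in\Zp$, a cochain $b_k$, and a cocycle $c_{k+1}$ such that
\[
c_k=\sum_{i=1}^r\lambda_{i,k}\,z_i+\delta b_k+p\,c_{k+1}.
\]
Put $\lambda_i=\sum_k p^k\lambda_{i,k}$ and $b=\sum_k p^kb_k$. The second
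series converges on each simplex because $M$ is complete. Multiply the $k$-th
equation by $p^k$ and add over $k<m$. The tails of the series are divisible by
$p^m$, so we find
\[
c_0-\sum_{i=1}^r\lambda_iz_i-\delta b\ \in\ p^mC^n(Y;M)
\quad\text{for every } m.
\]
This cochain is zero, as $\bigcap_m p^mM=0$. Hence the class of $c_0$ lies
in~$L$.
\end{proof}

\section{Noetherianity with trivial coefficients}
\label{sec:trivial}

We compare here $A$ with $B=H^*(Y;\F_p)$. A reader interested only in the main
theorem may go straight to Section~\ref{sec:twisted}. The next lemma is known:
see \cite[Lemma~2.2]{ACFJS}, which builds on Benson and Habegger
\cite[Lemma~4.4]{BH}. We write out the Bockstein argument on cochains.

\begin{lemma}
\label{lem:powers}
Suppose that $p^d$ annihilates the torsion of $A$. If $u\in B$ has even degree,
then $u^{p^d}$ is the reduction of a class in $A$.
\end{lemma}

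\begin{proof}
We show by induction on $k\geq0$ that $u^{p^k}$ is represented by the reduction
of a $\Zp$-cochain $c$ with $\delta c=p^{k+1}e$ for some cochain $e$. Such an
$e$ is a cocycle, since $C^*(Y;\Zp)$ is torsion free. For $k=0$, lift any
representative of $u$. Given $c$ and $e$ for some $k$, the Leibniz rule yields
\[
\delta(c^p)=p^{k+1}s,\qquad\text{where } s=\sum_{i=0}^{p-1}c^i\,e\,c^{p-1-i}.
\]
Modulo $p$, the $p$ terms of $s$ are cocycles, and they all have the same class
because $u$ is central in $B$. Thus $s=\delta b+pe'$ for some cochains $b$ and
$e'$. The cochain $c^p-p^{k+1}b$ has coboundary $p^{k+2}e'$, which completes
the induction.

Now take $k=d$. The class of $e$ is torsion, so $p^de=\delta b'$ for some $b'$.
Then $c-pb'$ is a cocycle with the same reduction as $c$.
\end{proof}

\begin{theorem}
\label{thm:trivial}
For any connected space $Y$, the algebra $H^*(Y;\Zp)$ is Noetherian exactly
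when its torsion is bounded and $H^*(Y;\F_p)$ is Noetherian.
\end{theorem}

\begin{proof}
Let $A$ be Noetherian. Its torsion ideal is finitely generated, so one power of
$p$ kills it. By \eqref{triangle} for $0\to\Zp\to\Zp\to\F_p\to0$, the ring $B$
is Noetherian as an $A$-module, and a fortiori as a ring.

Conversely, let $p^d$ kill the torsion of $A$ and let $B$ be Noetherian. Choose
homogeneous generators $u_1,\dots,u_t$ of the ideal $B^{>0}$. They generate $B$
as an algebra. By Lemma~\ref{lem:powers}, each $u_j^{2p^d}$ lifts to a class
$a_j\in A$ of positive even degree. The $\Zp$-subalgebra $P$ generated by the
$a_j$ is commutative, Noetherian, and finitely generated over $\Zp$ in each
degree. The monomials in the $u_j$ with all exponents less than $2p^d$ generate
$B$ over $P$, so the submodule $A/pA$ of $B$ is finitely generated over $P$ as
well. Lifting homogeneous generators, we get a finitely generated graded
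$P$-submodule $L$ of $A$ with $A=L+pA$. Lemma~\ref{lem:series}, applied in each
degree, gives $A=L$. So $A$ is Noetherian as a $P$-module, and hence as a ring.
\end{proof}

\section{Noetherianity with twisted coefficients}
\label{sec:twisted}

We come to the main theorem. One finite quotient of $M$ supplies generators of
$H^*(Y;M)$ modulo $p$, and Lemma~\ref{lem:series} shows that they generate.

\begin{theorem}
\label{thm:main}
Let $Y$ be a connected space for which $H^*(Y;\Zp)$ is Noetherian, and let $M$
be a finitely generated $\Zp$-module with a linear action of $\pi_1Y$. Suppose
that $\pi_1Y$ is a finite $p$-group, or merely that it acts on $M/pM$ through
one. Then $H^*(Y;M)$ is a Noetherian $H^*(Y;\Zp)$-module.
\end{theorem}

\begin{proof}
Choose $k$ such that $p^kM$ is torsion free, and put $F=M/p^{k+1}M$. This
finite module is filtered by quotients of $M/pM$. A finite $p$-group acting on
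a nonzero $\F_p$-vector space fixes a nonzero vector, so every composition
factor of $F$ is the trivial module $\F_p$. By \eqref{triangle} for
$0\to\Zp\to\Zp\to\F_p\to0$, the $A$-module $H^*(Y;\F_p)$ is Noetherian. By
\eqref{triangle} along a composition series, so is $H^*(Y;F)$.

Write $N=H^*(Y;M)$ and let $\rho\colon N\to H^*(Y;F)$ be the reduction map.
Multiplication by $p$ is an isomorphism from $p^kM$ to $p^{k+1}M$. Its inverse
defines a map of coefficient modules $f\colon p^{k+1}M\to M$ such that $pf$ is
the inclusion. By exactness,
\[
\ker\rho=\im(pf_*)\subseteq pN.
\]
Pick finitely many homogeneous classes in $N$ whose images generate the
$A$-module $\im\rho$, and let $L$ be the $A$-submodule of $N$ that they
generate. Then $N=L+\ker\rho=L+pN$.

Each graded piece $A^m$ is finitely generated over $A^0=\Zp$, because finitely
many of its elements generate the ideal $A^m\cdot A$. Hence each $L^n$ is
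finitely generated over $\Zp$, and Lemma~\ref{lem:series} gives $N^n=L^n$ for
all $n$. Thus $N$ is a finitely generated module over the Noetherian ring $A$.
\end{proof}

The following example shows that neither the condition on the action nor the
completeness of the ground ring can be omitted.

\begin{example}
Let $W$ be the reduced suspension of a connected CW-complex, and let the group
$C_2$ reverse the suspension coordinate, so that it acts by $-1$ on reduced
cohomology. The space $Y=EC_2\times_{C_2}W$ has fundamental group $C_2$ and
retracts onto $BC_2$. Let $R$ be a commutative ring such that $2$ acts
invertibly on $\widetilde H^*(W;R)$, and let $R^-$ be the sign representation.
The Cartan--Leray spectral sequence of the pair $(Y,BC_2)$ reduces to its
column of invariants, whence
\[
H^*(Y;R)\cong H^*(BC_2;R),\qquad
H^*(Y;R^-)\cong H^*(BC_2;R^-)\oplus\widetilde H^*(W;R).
\]
In both cases below $H^*(Y;R)$ is Noetherian and the module $H^*(Y;R^-)$ is
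not.
\begin{enumerate}
\item Let $p$ be odd, $R=\Zp$, and $W$ an infinite wedge of $2$-spheres. Then
$H^2(Y;R^-)$ is an infinite product of copies of $\Zp$.
\item Let $p=2$, $R=\Z_{(2)}$, and $W$ the suspension of a Moore space
$M(\Q,2)$. Then $H^4(Y;R^-)$ contains the nonzero rational vector space
$\operatorname{Ext}(\Q,\Z_{(2)})\cong\Z^\wedge_2/\Z_{(2)}$.
\end{enumerate}
\end{example}

\section{The application to classifying spaces}
\label{sec:application}

Let $Y$ be the classifying space of a $p$-compact group \cite{DW} or of a
$p$-local finite group \cite{BLO}. The deduction below is that of
\cite[Section~4]{ACFJS}, and it rests on two published facts.
\begin{enumerate}
\item[(a)] The group $\pi_1Y$ is a finite $p$-group and $H^*(Y;\F_p)$ is
Noetherian. See \cite[Lemma~2.1, Theorem~2.4]{DW} and
\cite[Proposition~1.12, Theorem~B]{BLO}.
\item[(b)] There is a map $\iota\colon BS\to Y$, where $BS$ is finitely covered
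by a $K((\Zp)^r,2)$ for some $r\geq0$, and a map $\tau$ of $p$-completed
suspension spectra in the opposite direction, such that $\iota\circ\tau$ is an
isomorphism in mod $p$ cohomology. See \cite[Proposition~9.9 and the proof of
Theorem~2.4]{DW} together with \cite{Dwyer}, and \cite[p.~815]{BLO}.
\end{enumerate}

\begin{corollary}[{\cite[Theorems~4.2 and~4.5]{ACFJS}}]
For such a space $Y$, the algebra $H^*(Y;\Zp)$ is Noetherian, and $H^*(Y;M)$ is
a Noetherian module over it for every coefficient module $M$.
\end{corollary}

\begin{proof}
The spectrum $H\Zp$ is the homotopy limit of the $H\Z/p^k$, so a map of spectra
which is an isomorphism in mod $p$ cohomology is also one in $p$-adic
cohomology. Applied to the completion maps and to $\iota\circ\tau$, this shows
that $H^*(Y;\Zp)$ embeds in $H^*(BS;\Zp)$. Applied to
$K(\Z^r,2)\to K((\Zp)^r,2)$, it shows that the finite cover of $BS$ has torsion
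free $p$-adic cohomology. By the transfer for this cover, the number of sheets
kills the torsion of $H^*(BS;\Zp)$, and hence that of $H^*(Y;\Zp)$. In view
of~(a), Theorems~\ref{thm:trivial} and~\ref{thm:main} apply.
\end{proof}

\end{document}
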